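\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hole}{\diamondsuit}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}

\title{Faster Covering of Partial Words\\ and the Complexity of Covering Indeterminate Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study shortest solid covers of strings of length $n$ with $k$ non-solid symbols.
For partial words, Crochemore et al.\ gave a $2^{\Oh(\sqrt k\log k)}+nk^{\Oh(1)}$-time algorithm.
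We improve this, deterministically and for every alphabet, to
$2^{\Oh(\sqrt k\,(\log k)^{3/4}(\log\log k)^{1/4})}+\Oh(nk)$.
For indeterminate strings over $\sigma$ letters we obtain
$2^{\Oh(\sqrt{k\ell\log(2k/\ell)})}+\Oh(nk)$ time, where $\ell=\min(k,\log\sigma)$.
Crochemore et al.\ asked whether indeterminate strings can be covered as fast as partial words.
We show that they cannot, unless $\FPT=\Wone$: a $2^{o(k)}n^{\Oh(1)}$-time algorithm for them
exists if and only if these classes coincide.
For alphabets of size polynomial in $k$, our bound for indeterminate strings is optimal
under the $k\times k$ Clique Hypothesis.
None of our lower bounds uses the Exponential Time Hypothesis, which has recently been refuted.
\end{abstract}

\section{Introduction}

Each position of an \emph{indeterminate string} holds a set of letters that may stand there.
A symbol that offers a single letter is \emph{solid}.
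In a \emph{partial word}, every other symbol is the whole alphabet;
it is called a don't care symbol and written $\hole$.
Such strings describe data known only in part, for instance DNA with ambiguity codes.
Their algorithmic study goes back to Fischer and Paterson~\cite{FP}.

A \emph{cover} is a solid string whose occurrences, which may overlap, together contain every
position of the text. If the text is solid, its shortest cover can be found in linear
time~\cite{AFI}. The many variants of this notion are surveyed in~\cite{MS}.

\textbf{The main problem} of this paper is to compute the length of a shortest cover of a given
partial word or indeterminate string. For example, the shortest cover of $ab\hole bb$ is $abb$;
one occurrence reads the don't care symbol as $b$ and the other as $a$.
We write $n$ for the length of the text, $k\ge1$ for the number of its non-solid symbols, and
$\sigma$ for the alphabet size. As in~\cite{CIKRRW}, we assume that $2\le\sigma\le n$ and that
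non-solid symbols are given as bit vectors.

Crochemore, Iliopoulos, Kociumaka, Radoszewski, Rytter and Wale\'n~\cite{CIKRRW} proved that the
problem is NP-complete. They solved it in $2^{\Oh(\sqrt k\log k)}+\Oh(nk^4)$ time for partial words
and in $2^{\Oh(k\log k)}+\Oh(nk^4)$ time in general.
Their journal version~\cite{CIKRRWj} has the bounds $2^{\Oh(\sqrt k\log k)}+\Oh(nk^2)$ and
$\Oh(2^kk^3+nk^2)$, which are the best that we know of.
They also excluded $2^{o(\sqrt k)}n^{\Oh(1)}$ time under the Exponential Time Hypothesis (ETH).
They left two questions: whether the gap for partial words can be closed, and whether
general indeterminate strings are as easy as partial words.

In October 2026, preprints by OpenAI~\cite{OpenAI} and Anthropic~\cite{Anthropic} refuted ETH;
see~\cite{MIT}. This removes the lower bound above.
It does not by itself give a faster covering algorithm, because the natural
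encoding of a covering instance as a formula is far too long.

\medskip\noindent
\textbf{Our results:}
Section~\ref{sec:prelim} reduces the additive term to $\Oh(nk)$.
In Section~\ref{sec:sigma} we cover indeterminate strings in
$2^{\Oh(\sqrt{k\ell\log(2k/\ell)})}+\Oh(nk)$ time, where $\ell=\min(k,\log\sigma)$.
The first term is $2^{\Oh(\sqrt{k\log k})}$ for a constant alphabet,
and it is $2^{o(k)}$ whenever $\log\sigma=o(k)$.
Section~\ref{sec:partial} contains the main result, Theorem~\ref{thm:main}:
partial words over any alphabet can be covered in time
\[
2^{\Oh\left(\sqrt k\,(\log k)^{3/4}(\log\log k)^{1/4}\right)}+\Oh(nk).
\]
In Section~\ref{sec:hard} we answer the second question in the negative, unless $\FPT=\Wone$,
and give conditional lower bounds that match the algorithm of Section~\ref{sec:sigma}.
For partial words we do not reach $2^{\Oh(\sqrt k)}$. We show instead that an exponent of
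$\log k$ below $\frac12$ would have a strong consequence for sparse constraint satisfaction.

The main result uses an algorithm for filling an array subject to row and column constraints
(Theorem~\ref{thm:cross}). We claim no novelty for that algorithm, which is of the kind that
underlies the refutations of ETH. We know those preprints through the accounts
in~\cite{ALPPW,Maj,MIT}. From these accounts we took the idea of decomposing an identity matrix
in order to save on every edge bit of a network, and also the size of the saving to aim for.
Our proof may well overlap with the original ones.
We give it in full, since we need constraints given by arbitrary tables.

\section{Preliminaries}\label{sec:prelim}

Let $[a]=\{1,\dots,a\}$. Logarithms are binary, and algorithms are deterministic and run on the
word RAM. An indeterminate string (\emph{i-string}) $T=T[1..n]$ is a sequence of nonempty subsets
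of $\Sigma=[\sigma]$. We identify a singleton with its letter, and call a position non-solid if
its symbol is. Two symbols \emph{match} if they intersect, and two i-strings of equal length match
if they do so at every position. A solid string $S$ of length $m$ \emph{occurs} at $i$ if it matches
$T[i..i+m-1]$. This occurrence \emph{covers} the positions $i,\dots,i+m-1$.

Following~\cite{CIKRRW}, we single out the set of \emph{ambiguous} positions
\[
\A=\{y'-y+1 : y\le y' \text{ are non-solid positions of } T\}.
\]
We have $1\in\A$ and $|\A|\le k^2$. If $i\notin\A$ and $y$ is non-solid, then
$T[i+y-1]$ is solid whenever it exists.

\subsection{Algorithmic Tools}

Put two letters in one class if they belong to the same non-solid symbols of $T$.
Let $\Sigma'$ consist of one letter of each class and of all solid symbols $T[i+y-1]$ with
$i\in\A$ and $y$ non-solid. Radix sort yields $\Sigma'$ in $\Oh(\sigma k+k^3)$ time.
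We have $|\Sigma'|\le\min(\sigma,2^k+k^3)$, and $|\Sigma'|\le k^3+1$ for a partial word.
In $\Oh(|\Sigma'|k^2)$ time we then tabulate which non-solid symbols match each other.

Let $\lambda_i$ be the largest $m$ such that $T[1..m]$ matches $T[i..i+m-1]$.
With the table at hand, all the values $\lambda_i$ can be computed in $\Oh(nk)$ time as
in~\cite[Lemma~2.4]{CIKRRW}. One replaces the non-solid symbols by distinct new letters and jumps from
one of them to the next using constant-time longest common prefix queries~\cite{CHL}.

\subsection{Covers with an Occurrence outside $\A$}

For $i\notin\A$ with $\lambda_i\ge b$, the \emph{$b$-signature} of $i$ is the sequence of letters
$T[i+y-1]$, where $y$ ranges over the non-solid positions in $[b]$.
Let $\Delta=\lceil n^{1/3}\rceil$.

\begin{lemma}\label{lem:sig}
If $b\ge2\Delta$, there are $\Oh(k^2n^{2/3})$ different $b$-signatures.
\end{lemma}
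\begin{proof}
Let $O=\{i:\lambda_i\ge b\}$. Call $i\in O$ \emph{crowded} if each of the ranges
$[i-\Delta,i-1]$ and $[i+1,i+\Delta]$ has at least $k^2$ elements of $O$.
Among any $\Delta$ consecutive positions, at most $2k^2$ elements of $O$ are not crowded.
Hence $\Oh(k^2n^{2/3})$ elements are not crowded in total.

Let $i\notin\A$ be crowded. Fewer than $k^2$ positive integers are differences of non-solid positions.
So we can choose $\delta,\delta'\in[\Delta]$ that are not such differences and satisfy
$i-\delta,\,i+\delta'\in O$. Consider a non-solid $y\le b$.
If $y\le b-\Delta$, then $T[i+y-1]$ matches $T[y+\delta]$, because $i-\delta\in O$.
Both symbols are solid, so they are equal.
Otherwise $y>\Delta$, and in the same way $T[i+y-1]=T[y-\delta']$.
Thus the pair $(\delta,\delta')$ determines the signature, and crowded positions have at most
$\Delta^2$ signatures.
\end{proof}

\begin{lemma}\label{lem:easy}
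Given the values $\lambda_i$, in $\Oh(nk)+k^{\Oh(1)}$ time one can compute the length of a cover of $T$
that is no longer than any cover with an occurrence outside $\A$.
\end{lemma}
\begin{proof}
A cover of length $n$ always exists. Cut the range of lengths $[n]$ into at most $k+2$ intervals,
starting a new one at every non-solid position and at $2\Delta$. We process them from left to right.
For an interval $[b,e]$, group the positions $i\notin\A$ with $\lambda_i\ge b$ by their $b$-signatures.
A signature gains at most one letter from one interval to the next, so radix sort does this in
$\Oh(n)$ time. In the same time we list each group both by $i$ and by $\lambda_i$.

A group $P$ and a length $m\in[b,e]$ define a solid string $S$, obtained by writing the signature
into the non-solid positions of $T[1..m]$. Every cover that has length in $[b,e]$ and an occurrence
outside $\A$ arises in this way. Let $P^+$ consist of $P$ and of those $i\in\A$ for which
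$\lambda_i\ge b$ and $S[y]\in T[i+y-1]$ for all non-solid $y\le b$.
This set does not depend on $m$, it contains $1$, and it can be listed in both orders in
$\Oh(|P|+k^3)$ time. The occurrences of $S$ are exactly the $i\in P^+$ with $\lambda_i\ge m$.
As in~\cite[Section~3]{CIKRRW}, we store $P^+\cup\{n+1\}$ in a linked list, delete the elements of
$P^+$ by increasing $\lambda_i$, and maintain the largest gap between neighbours.
In $\Oh(|P^+|)$ time this gives the least $m\in[b,e]$, if any, for which the largest gap is at most $m$,
that is, for which $S$ is a cover.

If $n\le k^{15}$, the total time is $k^{\Oh(1)}$. Suppose that $n>k^{15}$.
For $b\ge2\Delta$, Lemma~\ref{lem:sig} bounds the number of groups.
For $e<2\Delta$, a cover needs at least $n/(2\Delta)$ occurrences. We therefore skip the groups with
$|P|+k^2<n/(2\Delta)$, and $\Oh(\Delta)$ groups remain.
In both cases the interval takes $\Oh(n+k^5n^{2/3})=\Oh(n)$ time.
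\end{proof}

\subsection{Covers with All Occurrences in $\A$}\label{ss:sol}

A cover of length $m$ occurs at $n-m+1$, so at most $k^2$ lengths are left to try.
We fix one of them until the end of Section~\ref{sec:partial}.
Let $Y$ be the set of non-solid positions in $[m]$, and let $Q=\{i\in\A:\lambda_i\ge m\}$.
A \emph{filling} is a function $f\colon Y\to\Sigma'$. It \emph{fits} $i\in Q$ if
$f(y)\in T[i+y-1]$ for all $y\in Y$.
A set $\C\subseteq Q$ is a \emph{solution} if some filling fits all its elements and the intervals
$[i,i+m-1]$, $i\in\C$, cover $[n]$.

\begin{observation}\label{obs:sol}
If there is a solution, then $T$ has a cover of length $m$.
If $T$ has a cover of length $m$ with all occurrences in $\A$, then there is a solution.
Every inclusion-minimal solution $\C$ has an element $p$, its \emph{pivot}, such that
$T[p..p+m-1]$ contains at most $2k/|\C|$ non-solid symbols.
\end{observation}
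\begin{proof}
For the first claim, write the filling into $T[1..m]$.
For the second, take the set of occurrences of the cover $S$.
A letter $S[y]\notin\Sigma'$ with $y\in Y$ faces only non-solid symbols in these occurrences,
so it can be replaced by the representative of its class.
Finally, among three intervals with a common point, one is contained in the union of the others.
Hence a minimal solution covers each non-solid position at most twice~\cite[Observation~2.2]{CIKRRW},
and the last claim follows by averaging.
\end{proof}

\section{Algorithm for Indeterminate Strings Parameterized by $k$ and $\sigma$}\label{sec:sigma}

If the pivot sees few non-solid symbols, there are few fillings to try.
If it sees many, the solution is small.
This dichotomy comes from~\cite{CIKRRW}. We add that the pivot also limits the set from which the
solution is drawn.

\begin{lemma}\label{lem:pivot}
For every integer $R\ge2$, the existence of a solution can be decided in
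$\bigl(|\Sigma'|^R+2^{\Oh(k\log R/R)}\bigr)|\Sigma'|k^{\Oh(1)}$ time.
\end{lemma}
\begin{proof}
We can test whether a given set is a solution in $|\Sigma'|k^{\Oh(1)}$ time.
We test a filling by testing the set of all $i\in Q$ that it fits.
Let $\C$ be a minimal solution. We try each $p\in Q$ as its pivot.
Let $r$ be the number of non-solid symbols in $T[p..p+m-1]$, and put
\[
Y_p=\{y\in Y: T[p+y-1]\text{ is non-solid}\},\qquad
Q_p=\{i\in Q: T[i+y-1]\text{ is non-solid for some }y\in Y_p\}.
\]
Then $|Y_p|\le r$ and $|Q_p|\le rk$. Outside $Y_p$, the filling is determined by $p$.

\smallskip\noindent\textbf{Case 1:} some $i\in\C$ is not in $Q_p$.
Then $i$ determines the filling on $Y_p$. We try all $i\in Q\setminus Q_p$.

\smallskip\noindent\textbf{Case 2:} $\C\subseteq Q_p$ and $r>R$.
We try all subsets of $Q_p$ with at most $2k/r$ elements.
There are at most $(er^2/2)^{2k/r}=2^{\Oh(k\log R/R)}$ of them.

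\smallskip\noindent\textbf{Case 3:} $\C\subseteq Q_p$ and $r\le R$.
We try all the at most $|\Sigma'|^R$ ways to fill $Y_p$.
\end{proof}

\begin{theorem}\label{thm:sigma}
Let $\ell=\min(k,\log\sigma)$. The length of a shortest cover of an i-string can be computed in
$2^{\Oh(\sqrt{k\ell\log(2k/\ell)})}+\Oh(nk)$ time.
\end{theorem}
\begin{proof}
We take the least of the lengths given by Lemma~\ref{lem:easy} and, for each admissible $m$, by
Lemma~\ref{lem:pivot}. Let $x=k/\ell\ge1$ and $R=1+\lceil\sqrt{x\log 2x}\,\rceil$.
We have $\log|\Sigma'|=\Oh(\ell)$ and $\log R=\Oh(\log2x)$.
So both $(R+1)\log|\Sigma'|$ and $k\log R/R$ are $\Oh(\sqrt{k\ell\log2x})$.
This bound also absorbs the factors $k^{\Oh(1)}$ and the preprocessing of $\Sigma'$.
\end{proof}

\section{Algorithm for Partial Words Parameterized by $k$}\label{sec:partial}

We shall guess a few elements of a solution, after which the remaining elements prescribe only a
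few more letters. The consistency of these letters is then checked by means of the following problem.

\begin{problem}[\textsc{Crossword}]
Let $d\ge2$, $N=2^d$ and $w\ge N$. Each cell of an $N\times N$ array is to receive a word of length
$w$ over $[d]$. For every row and every column we are given the set of its allowed contents.
Decide whether the array can be filled so that all rows and columns are allowed.
\end{problem}

The array holds $D=N^2w$ letters, so exhaustive search examines $d^D$ arrays. We put
$\eta=\sqrt{\log d/d}$.

\subsection{Solving Crosswords}

Let $V=\{0,1\}^d$, with the Hamming distance, and let $\delta=2\sqrt{d\ln d}$.
For $z\in V$, let $P_z$ be the $V\times V$ permutation matrix of the map $x\mapsto x\oplus z$.
The first lemma uses interpolation on the middle layers of the cube, as in the
non-rigidity results of~\cite{AW,DL}.

\begin{lemma}\label{lem:decomp}
Let $p>d$ be a prime and let $z\in V$. One can compute in polynomial time a matrix $M_z$ over $\F_p$
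such that $P_z-M_z$ has rank at most $2N/d^2$, and $M_z[x,y]=0$ whenever $x$ and $y$ are at distance
greater than $\delta$.
\end{lemma}
\begin{proof}
Let $X_i$ be the matrix that flips coordinate $i$, and let $\Lambda=\sum_{i:z_i=1}(I-X_i)/2$.
As $p$ is odd, the vectors $\chi_\xi(x)=(-1)^{\xi\cdot x}$, $\xi\in V$, form a basis.
With $\omega(\xi)=|\{i:\xi_i=z_i=1\}|$ we have $\Lambda\chi_\xi=\omega(\xi)\chi_\xi$ and
$P_z\chi_\xi=(-1)^{\omega(\xi)}\chi_\xi$.

Let $|z|$ be the number of ones in $z$. Choose a polynomial $g$ of degree at most $\delta$ such that
$g(j)=(-1)^j$ for all integers $j\in[0,d]$ within $\delta/2$ of $|z|/2$.
Set $M_z=g(\Lambda)$. This is a linear combination of products of at most $\delta$ flips, so it has the
required zeros. Moreover, $P_z-M_z$ annihilates $\chi_\xi$ unless $\omega(\xi)$ differs from $|z|/2$ by more
than $\delta/2$. By Hoeffding's inequality, the fraction of such $\xi$ is at most
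$2\exp(-\delta^2/(2d))=2/d^2$.
\end{proof}

\begin{lemma}\label{lem:order}
Consider a directed multigraph on $V$ with out-degrees at most $h$, in which each edge joins
vertices at distance at most $\delta$. One can order $V$ in polynomial time so that, for every prefix
of the order, $\Oh(\delta hN/d)$ edges have exactly one end in the prefix.
\end{lemma}
\begin{proof}
A subcube of dimension $j\ge1$ contains at most $2^jh$ edges. So one of its $j$ free coordinates is
changed by at most $2^jh\delta/j$ of them. Starting from $V$, we split along such a coordinate, place
one half before the other, and recurse.
If an edge has exactly one end in a prefix, then its ends were separated when we split a subcube that meets both
the prefix and its complement. There is at most one such subcube of each dimension.
Hence the number of these edges is at most $\delta h\sum_{j=1}^d2^j/j=\Oh(\delta hN/d)$.
\end{proof}

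\begin{theorem}\label{thm:cross}
\textsc{Crossword} can be solved in $d^{\Oh(\eta D)}$ time.
\end{theorem}
\begin{proof}
We may assume that $d$ is large. Let $Z\le d^D$ be the number of correctly filled arrays.
The first $D$ primes greater than $D$ are of size $D^{\Oh(1)}$, and their product exceeds $d^D$.
It therefore suffices to compute $Z$ in $\F_p$ for each such prime $p$.

\smallskip\noindent\textbf{Step 1: a formula for $Z$.}
Index the rows and the columns by $V$. A \emph{tag} is a triple $\pi=(z,j,a)\in V\times[w]\times[d]$.
The variable $u_{x,\pi}$ stands for the statement that the $j$th letter of the cell $(x,x\oplus z)$ is $a$.
The variable $v_{y,\pi}$ stands for the same statement about the cell $(y\oplus z,y)$.
There are $dD$ variables of each kind. We write $u_x$ and $v_y$ for those with first index $x$ and $y$,
respectively.

A content of row $x$ makes $D/N$ variables of $u_x$ true. Let $F_x(u)$ be the sum, over the
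allowed contents, of the products of these variables. Define $G_y(v)$ for the columns in the same way, and
let $H=\prod_xF_x\prod_yG_y$.
For a matrix $C$ indexed by pairs consisting of an element of $V$ and a tag, let
\[
\partial_C=\sum_{e,f}C[e,f]\,\frac{\partial}{\partial u_e}\frac{\partial}{\partial v_f}.
\]
Let $P$ be the block diagonal matrix with one block $P_z$ for each tag $(z,j,a)$.
It pairs each $u$-variable with the $v$-variable that makes the same statement.
Every monomial of $H$ is multilinear and has degree $D$ both in $u$ and in $v$.
The operator $\partial_P^D$ maps it to $D!$ if its rows and its columns describe the same array,
and to $0$ otherwise. Thus $\partial_P^DH=D!\,Z$.

\smallskip\noindent\textbf{Step 2: decomposing $P$.}
Apply Lemma~\ref{lem:decomp} to each of the $Nwd$ blocks. By Gaussian elimination we get
$P=M+AB^{\mathsf T}$, where $M$ is made of the blocks $M_z$, and $A,B$ have $\rho=\lfloor2D/d\rfloor$ columns.
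Write $\partial_M=\sum_{x,y}\partial_{xy}$, where $\partial_{xy}$ collects the terms that involve $u_x$ and $v_y$.
Then $\partial_{xy}=0$ if $x$ and $y$ are at distance greater than $\delta$.

Take new variables $\alpha_1,\dots,\alpha_\rho,\beta_1,\dots,\beta_\rho$, and let
$\partial_0=\sum_j\frac{\partial}{\partial\alpha_j}\frac{\partial}{\partial\beta_j}$.
For a polynomial $E(u,v)$, put $\widetilde E=E(u+A\alpha,v+B\beta)$.
By the chain rule, $(\partial_M+\partial_0)\widetilde E=\widetilde{\partial_PE}$.
Hence $(\partial_M+\partial_0)^D\widetilde H=D!\,Z$.
All these operators commute, so the multinomial theorem gives
\begin{equation}\label{eq:Z}
Z=\sum\ \frac{\partial_0^{n_0}}{n_0!}\ \prod_{x,y}\frac{\partial_{xy}^{n_{xy}}}{n_{xy}!}\
\Bigl(\prod_x\widetilde F_x\prod_y\widetilde G_y\Bigr).
\end{equation}
The sum is over nonnegative integers with $n_0+\sum_{x,y}n_{xy}=D$ and with $n_{xy}=0$ for all pairs at
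distance greater than $\delta$. It has at most $(D+1)^{N^2}$ terms.
Since $w\ge N$, we have $D\le w^3$, and so this number is $2^{\Oh(D\log w/w)}=d^{\Oh(\eta D)}$.

\smallskip\noindent\textbf{Step 3: evaluating one term.}
Fix the numbers $n_{xy}$, and let $\Gamma$ be the multigraph on $V$ with $n_{xy}$ edges from $x$ to $y$.
The operator in~\eqref{eq:Z} has order $2D$ and acts on a homogeneous polynomial of degree $2D$.
So a monomial contributes only if its degree in $u_x$ is the out-degree of $x$ and its degree in $v_y$
is the in-degree of $y$, for all $x$ and $y$.
The polynomial $\widetilde F_x$ involves only $u_x$ and $\alpha$, and $\widetilde G_y$ involves only $v_y$ and $\beta$.
We may therefore replace them by their parts $f_x$ and $g_y$ that have these degrees in $u_x$ and $v_y$.
If some in-degree or out-degree exceeds $D/N$, the term is zero.
Otherwise, let $x_1,\dots,x_N$ be the order given by Lemma~\ref{lem:order} with $h=D/N$, and let
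$V_i=\{x_1,\dots,x_i\}$. Starting from $H_0=1$, we compute
\[
H_i=\prod_{(x,y)\in V_i^2\setminus V_{i-1}^2}\frac{\partial_{xy}^{n_{xy}}}{n_{xy}!}\
\bigl(H_{i-1}\,f_{x_i}\,g_{x_i}\bigr).
\]
The operators applied in this step do not involve the variables of the factors that are multiplied in
later. Hence the term equals $\partial_0^{n_0}H_N/n_0!$.

The polynomial $H_i$ is homogeneous in $(u,v)$, and its degree in these variables is the number of
edges of $\Gamma$ with exactly one end in $V_i$. This number is $\Oh(\delta D/d)=\Oh(\eta D)$.
Multiplying by $f_{x_{i+1}}g_{x_{i+1}}$ adds at most $2D/N$ to it.
So every polynomial that we handle has degree at most some $s=\Theta(\eta D)$ in the $2dD$ variables
$(u,v)$, and degree at most $2D$ in the $2\rho$ variables $(\alpha,\beta)$. There are at most
\[
\binom{2dD+s}{s}\binom{2D+2\rho}{2\rho}=d^{\Oh(s)}\,d^{\Oh(D/d)}=d^{\Oh(\eta D)}
\]
monomials of this kind, and each operation takes time polynomial in their number.
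The same holds for expanding $\widetilde F_x$ and $\widetilde G_y$, each of which is a sum of at most $d^{D/N}$
products of $D/N$ linear forms.
\end{proof}

\subsection{Reducing Covers to Crosswords}

Let $T$ be a partial word, and recall $m$, $Y$ and $Q$ from Section~\ref{ss:sol}.
A position $i\in Q$ prescribes the set of pairs
\[
\phi_i=\{(y,T[i+y-1]) : y\in Y,\ T[i+y-1]\ne\hole\}.
\]
For $\B\subseteq Q$ we write $\phi_\B=\bigcup_{i\in\B}\phi_i$. Note that $|\phi_Q|\le k^3$.
A set of pairs is \emph{consistent} if it gives each $y\in Y$ at most one letter.
Some filling fits all elements of $\B$ exactly when $\phi_\B$ is consistent.

If $k$ is bounded by a constant, Lemma~\ref{lem:pivot} suffices, so we assume that $k$ is large.
Let $N=2^d$ be the largest power of two not exceeding $k^{1/6}$, and set
\[
\kappa=\sqrt{k/\eta},\qquad W=2\kappa/N.
\]
Then $d=\Theta(\log k)$, $N^3\le\kappa$ and $N\le2k/\kappa$.

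A \emph{frame} consists of a set $\B\subseteq Q$ with $|\B|\le1+2k/\kappa$ and a sequence
$1=b_0\le b_1\le\dots\le b_N=n+1$ of elements of $Q\cup\{n+1\}$.
Given a frame and $g\in[N]$, let $\Psi_g$ be the family of sets $\psi\subseteq\phi_Q$ such that:
\begin{itemize}
\item $|\psi|\le W$ and $\psi\cup\phi_\B$ is consistent;
\item the intervals $[i,i+m-1]$ with $i\in Q$ and $\phi_i\subseteq\psi\cup\phi_\B$ cover the positions
$b_{g-1},\dots,b_g-1$.
\end{itemize}
Membership in $\Psi_g$ can be tested in $k^{\Oh(1)}$ time.
The frame is \emph{good} if there are $\psi_1\in\Psi_1,\dots,\psi_N\in\Psi_N$ whose union is consistent.

\begin{lemma}\label{lem:frame}
There is a solution if and only if there is a good frame.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Consistency is a condition on two pairs at a time, so $\phi=\phi_\B\cup\psi_1\cup\dots\cup\psi_N$
is consistent. The set $\{i\in Q:\phi_i\subseteq\phi\}$ is a solution.

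$(\Rightarrow)$ Let $\C$ be a minimal solution and let $t=|\C|$.
If $t\le N$, take $\B=\C$, $b_1=\dots=b_N=n+1$, and empty sets $\psi_g$.

Otherwise start from $\B=\{p\}$, where $p$ is the pivot. While some $i\in\C$ has
$|\phi_i\setminus\phi_\B|>\kappa/t$, add it to $\B$.
Initially $|\phi_\B|\ge|Y|-2k/t$ by Observation~\ref{obs:sol}, and $|\phi_\B|\le|\phi_\C|\le|Y|$ throughout.
So there are at most $(2k/t)/(\kappa/t)=2k/\kappa$ additions.
Now split $\C$ into $N$ nonempty runs $\C_1,\dots,\C_N$ of consecutive elements, each of size at most
$\lceil t/N\rceil\le2t/N$. Let $b_{g-1}=\min\C_g$ and $\psi_g=\phi_{\C_g}\setminus\phi_\B$.
Then $|\psi_g|\le(2t/N)(\kappa/t)=W$, and the run $\C_g$ covers $b_{g-1},\dots,b_g-1$.
All the sets involved lie in the consistent set $\phi_\C$.
\end{proof}

To test a frame, we send each prescribed pair to a row responsible for its position in $Y$.
The pairs are spread evenly over the columns, as in two-phase routing~\cite{VB}.

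\begin{lemma}\label{lem:route}
Whether a frame is good can be decided in $2^{\Oh((\eta\kappa+N)\log k)}$ time.
\end{lemma}
\begin{proof}
We try all the at most $(k+1)^N$ partitions of $Y$ into consecutive, possibly empty, parts
$Y_1,\dots,Y_N$, and build a crossword for each. Its cell $(g,j)$ encodes two subsets $O_{gj}$ and $I_{gj}$
of $\phi_Q$, each of size at most $c=\lceil W/N\rceil+N+1$.
\begin{itemize}
\item Row $g$ is allowed if $\bigcup_jO_{gj}\in\Psi_g$, and $\bigcup_jI_{gj}$ is consistent and concerns
only positions of $Y_g$.
\item Column $j$ is allowed if $\bigcup_gO_{gj}=\bigcup_gI_{gj}$.
\end{itemize}

Suppose that one of these crosswords can be filled, and let $\psi_g=\bigcup_jO_{gj}$.
A pair of $\psi_g$ that concerns a position of $Y_h$ appears in some set $I_{hj}$.
Two conflicting pairs would thus meet in one row. Hence the frame is good.

Conversely, let $\psi_1,\dots,\psi_N$ show that the frame is good.
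Define the load of $y\in Y$ as the number of sets $\psi_g$ that give it a letter.
Each load is at most $N$, and the loads sum to at most $NW$.
Scanning $Y$ and closing a part as soon as its load reaches $W$, we get a partition into $N$ parts of
load at most $W+N$; a leftover of load zero joins the last part.
Let $m_{gh}$ be the number of pairs of $\psi_g$ that concern $Y_h$.
Split these pairs into $N$ portions of size at most $m_{gh}/N+1$, and put the $j$th portion into both
$O_{gj}$ and $I_{hj}$. All rows and columns are then allowed, and
\[
|O_{gj}|\le\sum_h\Bigl(\frac{m_{gh}}N+1\Bigr)\le\frac WN+N\le c,\qquad
|I_{hj}|\le\sum_g\Bigl(\frac{m_{gh}}N+1\Bigr)\le\frac{W+N}N+N\le c.
\]

We encode a cell as $2c$ slots, each holding a pair or a blank.
This takes $w=2c\lceil\log_d(k^3+1)\rceil\ge N$ letters of $[d]$. Therefore
\[
D\log d=\Oh\bigl((NW+N^3)\log k\bigr)=\Oh(\kappa\log k).
\]
The allowed contents of a row or a column are found by testing all $d^{D/N}$ candidates.
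Theorem~\ref{thm:cross} then solves the crossword in $2^{\Oh(\eta\kappa\log k)}$ time.
\end{proof}

\begin{theorem}\label{thm:main}
For a partial word of length $n$ with $k$ don't care symbols, over any alphabet, the length of a
shortest cover can be computed in time
\[
2^{\Oh\left(\sqrt k\,(\log k)^{3/4}(\log\log k)^{1/4}\right)}+\Oh(nk).
\]
\end{theorem}
\begin{proof}
Preprocessing and Lemma~\ref{lem:easy} take $\Oh(nk)+k^{\Oh(1)}$ time.
By Observation~\ref{obs:sol} and Lemma~\ref{lem:frame}, it remains to look for a good frame for each
of at most $k^2$ lengths. There are $k^{\Oh(k/\kappa+N)}$ frames, and we apply Lemma~\ref{lem:route}
to each of them. We have $k/\kappa=\eta\kappa=\sqrt{k\eta}$ and $N=\Oh(\sqrt{k\eta})$, so the total time is
$2^{\Oh(\sqrt{k\eta}\log k)}$. Finally, $\eta=\Theta(\sqrt{\log\log k/\log k})$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

We use three assumptions. The first is $\FPT\ne\Wone$, which says that cliques of size $K$ in graphs
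with $\nu$ vertices cannot be detected in $f(K)\nu^{\Oh(1)}$ time for any computable $f$.
The second concerns the \textsc{$K\times K$ Clique} problem~\cite{LMS}, which asks whether a graph on
$[K]\times[K]$ has a clique with a vertex in every row. Szeider's \emph{$k\times k$ Clique Hypothesis}
(see~\cite{MIT}) says that this problem has no $2^{o(K\log K)}$-time algorithm.
The third is the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}.
By~\cite[Lemma~2.1]{MIT}, it is equivalent to the statement that, for every $\eps>0$, 3-SAT with $s$
variables and clauses in total cannot be solved in $2^{\Oh(s^{1-\eps})}$ time.

\subsection{Indeterminate Strings}

All three lower bounds go through one intermediate problem.

\begin{problem}[\textsc{Bipartite CSP}]
Given relations $R_{uj}\subseteq[A]\times[B]$ for $u\in[r]$ and $j\in[t]$, where $A\ge2$, decide whether
there are \emph{left} values $x_1,\dots,x_r\in[A]$ and \emph{right} values $s_1,\dots,s_t\in[B]$ with
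$(x_u,s_j)\in R_{uj}$ for all $u$ and $j$.
\end{problem}

\begin{lemma}\label{lem:bip}
Given an instance of \textsc{Bipartite CSP}, one can construct in time polynomial in $r,t,A,B$ an i-string $T$ and a
number $m$ such that the instance is satisfiable if and only if $T$ has a cover of length at most $m$.
Moreover, $\sigma=rA+2\le n$ and $r+t(r+1)\le k=\Oh(t(r+B))$.
\end{lemma}
\begin{proof}
The alphabet is $\{\#,0\}\cup([r]\times[A])$, and $m=\sigma+2B$.
The \emph{anchors} are the positions $c_j=1+j(m+B)$ for $0\le j\le t$.
The \emph{selectors} are the positions $c_{j,s}=c_{j-1}+m-B+s$ for $j\in[t]$ and $s\in[B]$.
The text has length $n=c_t+m-1$, and $T[y]$ consists of the following letters:
\begin{itemize}
\item $0$, if $y>r+1$;
\item $\#$, if $y$ is an anchor or a selector;
\item $(u,a)$, if $y-u$ is an anchor, or if $y-u=c_{j,s}$ and $(a,s)\in R_{uj}$.
\end{itemize}
Thus $T[1]=\#$ and $T[1+u]=\{u\}\times[A]$ for $u\in[r]$.
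Every non-solid position lies at most $r$ places after an anchor or a selector, which gives the upper
bound on $k$. The anchors alone give the lower bound.

$(\Rightarrow)$ The string $\#(1,x_1)\cdots(r,x_r)0^{m-r-1}$ occurs at all anchors and at the selectors
$c_{j,s_j}$. Consecutive positions in this list are at most $m$ apart, so it is a cover.

$(\Leftarrow)$ Let $S$ be a cover with $|S|\le m$. It starts with $\#$ and occurs as a suffix.
No position after $c_t$ contains $\#$, so $|S|=m$.
Since $S$ occurs as a prefix, it starts with $\#(1,x_1)\cdots(r,x_r)$ for some $x_u\in[A]$.
An occurrence that covers position $c_{j-1}+m$ starts in $[c_{j-1}+1,c_{j-1}+m]$, and hence at a selector
$c_{j,s_j}$. Then $(u,x_u)\in T[c_{j,s_j}+u]$ for every $u$, which means that $(x_u,s_j)\in R_{uj}$.
\end{proof}

In the next theorem, $o(k)$ means $k/\omega(k)$ for a computable, nondecreasing and unbounded $\omega$.
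See~\cite{Molter,Exact} for results of this type on other problems.

\begin{theorem}\label{thm:w1}
The length of a shortest cover of an i-string can be computed in $2^{o(k)}n^{\Oh(1)}$ time
if and only if $\FPT=\Wone$.
\end{theorem}
\begin{proof}
$(\Rightarrow)$ We look for a clique $z_1,\dots,z_K$ in a graph with $\nu$ vertices.
For each pair $g<h$ take a left variable whose value is a candidate for $(z_g,z_h)$, so $A=\nu^2$.
For each of the $\lceil\log\nu\rceil$ bits of each $z_g$ take a right variable, so $B=2$.
The relations require each left value to be an edge and to agree with the bits of its two ends.
Lemma~\ref{lem:bip} gives $k\le CK^3\log\nu$ for a constant $C$, and $n=(K\nu)^{\Oh(1)}$.
If $\omega(k)\ge CK^3$, then $2^{k/\omega(k)}\le\nu$. Otherwise $k$ is bounded by a computable function
of $K$. So the clique problem is fixed-parameter tractable.

$(\Leftarrow)$ By the usual reduction to the clique problem, a CSP with unary and binary constraints,
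$K$ variables and domains of size $\nu$ can now be solved in $f(K)\nu^{\Oh(1)}$ time, with $f$ computable
and nondecreasing. Choose a computable, nondecreasing and unbounded $R=R(k)$ with
$2\le R\le\log k$ and $f(R+R^2)\le k$ for all large $k$.
We use this $R$ in Lemma~\ref{lem:pivot}, where only Case~3 is then too slow.

In that case $|Q_p|\le Rk$. Split $Q_p$ into at most $R^2$ runs of at most $\lceil k/R\rceil$ consecutive
elements. For each run, guess its first element that lies in $\C$, or that there is none.
There are $k^{\Oh(R^2)}$ guesses. Take a variable for each $y\in Y_p$, whose value is a letter, and a
variable for each run, whose value is its intersection with $\C$.
Given the guesses, the covering condition is a unary constraint on each run.
So is the condition that the filling fits outside $Y_p$.
At $y\in Y_p$, fitting is a binary constraint between $y$ and each run.
We have at most $R+R^2$ variables and domains of size at most $\max(\sigma,2^{\lceil k/R\rceil})$.
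The total time is $2^{\Oh(k\log R/R+R^2\log k)}n^{\Oh(1)}=2^{o(k)}n^{\Oh(1)}$.
\end{proof}

\begin{theorem}\label{thm:lb}
The following hold for the shortest cover problem in i-strings.
\begin{enumerate}
\item[(a)] Under the $k\times k$ Clique Hypothesis, there is no $2^{o(\sqrt k\log k)}n^{\Oh(1)}$-time
algorithm, even if $\sigma\le k$.
\item[(b)] Under SH, for all $0<\alpha<1$ and $\eps>0$, there is no
$2^{\Oh(k^{(1+\alpha)/2-\eps})}n^{\Oh(1)}$-time algorithm, even if $\log\sigma=\Oh(k^\alpha)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take $r=t=A=B=K\ge2$. Let $R_{uu}$ be equality. For $u\ne j$, let $(a,s)\in R_{uj}$ if the vertices
$(u,a)$ and $(j,s)$ are adjacent. Lemma~\ref{lem:bip} gives $\sigma=K^2+2\le k=\Oh(K^2)$ and $n=K^{\Oh(1)}$.

(b) Pad a 3-CNF formula so that it has $s$ variables and at most $s$ clauses.
Let $\beta=(1-\alpha)/(1+\alpha)$, and split the clauses evenly into $r=\lceil s^\beta\rceil$ groups.
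The right variables are the variables of the formula. The $u$th left value is an assignment to the
variables of the $u$th group, so $A=2^{\Oh(s^{1-\beta})}$. The relations require it to satisfy its group
and to agree with the right values.
We obtain $k=\Theta(s^{1+\beta})=\Theta(s^{2/(1+\alpha)})$ and $\log n=\Oh(s^{1-\beta})=\Oh(k^\alpha)$, and
$\sigma\le n$. The algorithm in question would solve 3-SAT in
$2^{\Oh(s^{1-2\eps/(1+\alpha)}+s^{1-\beta})}$ time.
\end{proof}

Theorem~\ref{thm:sigma} matches (a) for every $\sigma=k^{\Oh(1)}$, and it matches the power
$(1+\alpha)/2$ in (b). By (a) and Theorem~\ref{thm:main}, under the $k\times k$ Clique Hypothesis
i-strings over $k$ letters are already harder to cover than partial words over any alphabet.

\subsection{Partial Words}

Here we examine what a further improvement of Theorem~\ref{thm:main} would entail.

\begin{problem}[\textsc{Placement}]
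We are given a number $L$, partial words $P_1,\dots,P_t$, each starting with a solid symbol, and lists
$A_j\subseteq[L-|P_j|+1]$. Decide whether there is a solid string $X$ of length $L$ in which each $P_j$
matches at some position from $A_j$.
\end{problem}

\begin{lemma}\label{lem:place}
\textsc{Placement} reduces in polynomial time to deciding whether a partial word of length $\Oh(Lt)$ has
a cover of length at most $m=3L+1$.
\end{lemma}
\begin{proof}
Let $0$ and $\#$ be new letters. Let $B_j$ be the word of length $L$ whose $x$th symbol from the right is
$\hole$ if $x\in A_j$, and $0$ otherwise. Put
\[
U=0^L\#\,0^L\hole^L,\qquad G_j=\hole^mB_j\,\hole^LP_j\,\hole^m,\qquad T=U\,G_1\cdots G_t\,U.
\]
Consider a string $S=0^L\#\,0^LX$. If it is aligned so that $X[x]$ faces $P_j[1]$, then its
symbol $\#$ in front of $X$ faces the $x$th symbol of $B_j$ from the right, and the rest of $B_j$ faces zeros.
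So this is an occurrence exactly when $x\in A_j$ and $P_j$ matches $X$ at $x$.
Such an occurrence covers $B_j\hole^LP_j$. Since $S$ also matches $U$ and $\hole^m$, a solution $X$ yields a cover.

Conversely, let $S$ be a cover with $|S|\le m$. It matches a prefix of $U$ and contains the letter $P_1[1]$,
so $|S|>2L+1$. It also matches a suffix of $U$. If $|S|<m$, then $S[L+1]=\#$ would face a zero there.
Hence $S=0^L\#\,0^LX$ with $|X|=L$. The occurrence that covers $P_j[1]$ aligns it with some $X[x]$,
and so $X$ is a solution.
\end{proof}

The next proof guesses how often each pair of values is used. A similar guess appears in the lower bound for
subgraph isomorphism~\cite{CFGKMPS}.

\begin{theorem}\label{thm:barrier}
Let $\gamma\ge0$, and suppose that partial words can be covered in $2^{\Oh(\sqrt k\log^\gamma k)}n^{\Oh(1)}$ time.
Then binary CSPs with $r$ variables, each in at most three constraints, over a domain of size at most
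$r^{1/5}$ can be solved in $2^{\Oh(r\log^\gamma r)}$ time.
\end{theorem}
\begin{proof}
Let $q=\lceil\sqrt r\,\rceil$. Put the variables into the first $q$ columns of an array with $q$ rows and
$13q$ columns. View each constraint as an ordered pair $(u,v)$. Colour the constraints greedily with $6q$
colours so that two of them differ if their first variables share a row or their second variables share a row.
For a constraint $(u,v)$ of colour $c$, put a copy of $u$ into column $q+c$ of the row of $u$, and a copy of
$v$ into column $7q+c$ of the row of $v$. No cell is used twice.
Replace the constraint by the same relation on the copies and by two equalities that tie the copies to
their originals.

Number the cells row by row. To each new constraint assign a \emph{private} position.
For an equality, this is the number of its copy plus $13q^2$.
For any other constraint, it is the number of its first copy plus $26q^2$.
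Private positions are distinct and lie in $[L]$, where $L=39q^2$.
The \emph{shape} of a constraint is the triple of its two cells and its private position, up to translation.
There are $\Oh(q)$ shapes.

For each shape and each pair of values $(a,b)$, guess how many constraints of this shape receive the
values $(a,b)$. The numbers guessed for a shape must sum to the number of its constraints.
There are $r^{\Oh(qr^{2/5})}=2^{o(r)}$ guesses.
For each shape and pair, create the guessed number of partial words. Each has $a$, $b$ and a letter of its
own at the three positions of the shape, and $\hole$ in between.
Its list consists of the positions that align it with a constraint of this shape that permits $(a,b)$.

A satisfying assignment solves the \textsc{Placement} instance for the right guess.
Conversely, in a solution of any of these instances, no two words are aligned with the same constraint,
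because their own letters differ. There are as many words as constraints, so every constraint is used.
The letters of $X$ therefore satisfy all of them.
As $L$ and $t$ are $\Oh(r)$, Lemma~\ref{lem:place} gives $k\le n=\Oh(r^2)$.
\end{proof}

Exhaustive search solves these CSPs in $2^{\Oh(r\log r)}$ time.
Any $\gamma<\frac12$ would reduce the exponent by more than a factor of $\sqrt{\log r}$, which is the
saving that the refutations of ETH give for formulas of linear size~\cite{MIT}.
We know of no such algorithm. This is evidence of difficulty rather than a lower bound.

\section{Conclusions}

We have shown that partial words can be covered in $2^{o(\sqrt k\log k)}+\Oh(nk)$ time.
For indeterminate strings, the dependence on $k$ is $2^{\Theta(\sqrt k\log k)}$ over alphabets of
polynomial size, under the $k\times k$ Clique Hypothesis.
Over unrestricted alphabets it is $2^{\Theta(k)}$, unless $\FPT=\Wone$.

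The gap for partial words is narrowed but not closed.
Under SH, the reduction of~\cite{CIKRRW} excludes $2^{\Oh(k^{1/2-\eps})}n^{\Oh(1)}$ time, so what remains
open is the lower-order factor next to $\sqrt k$.
Our algorithm gains only the square root of the saving $\eta$ of Theorem~\ref{thm:cross}, because it has to
balance the crossword against the guessing of a frame.
Avoiding this loss would lower the exponent of $\log k$ from $\frac34$ to $\frac12$, the threshold
suggested by Theorem~\ref{thm:barrier}.

\end{document}
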